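\documentclass[prd,aps,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\K}{\mathsf{K}}

\begin{document}

\title{Gluon Screening Masses in a Holonomous Plasma for an Arbitrary Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the resummed gluon propagator and its screening masses for general $SU(N)$ in the effective theory of a holonomous plasma with two dimensional ghosts. The color matrix that mixes the diagonal gluons is reduced to a cyclic tridiagonal matrix, which gives all components of the propagator and a closed form for the mass polynomial. With no ansatz for the background field, we prove that all $N^2-1$ screening masses obey $0\le{\cal M}_D^2\le m_D^2(1-\beta/2)$ throughout the deconfined phase, where $m_D$ is the perturbative Debye mass and $\beta$ is the strength of the ghost term. The bound is sharp, and it makes the heavy-quark potential deeper than the perturbative one for every $N$. The leading high temperature splitting of the masses is also found for every $N$. At infinite $N$ the squared masses fill a band proportional to the eigenvalue density of the Wilson line, and exactly two diagonal modes lie below it. At the deconfinement temperature their masses vanish as $(T-T_d)^{3/10}$ and $(T-T_d)^{1/5}$, and the exponential screening of the potential is replaced by a $1/r^7$ tail.
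\end{abstract}

\maketitle

\section{Introduction}

Between the deconfinement temperature $T_d$ and a few times $T_d$, the Polyakov loop of an $SU(N)$ gauge theory is neither zero nor close to one. This regime, the semi Quark-Gluon Plasma, can be described by a constant background field $A_0$, that is, by a non-trivial holonomy. Matrix models generate the background by adding a non-perturbative term to the one-loop effective potential \cite{MMO,Dumitru}.

Soft processes in such a plasma require a resummed gluon propagator. The Hard-Thermal-Loop (HTL) self-energy in a background field was obtained in Ref.~\cite{HP09}, and its transversality was analyzed in Ref.~\cite{KNPS}. Hidaka and Pisarski \cite{HP20} produced the non-perturbative term from two dimensional ghosts and found a transverse self-energy on the solutions of the equations of motion. Guo and Kuang \cite{GK} resummed this self-energy. They obtained the off-diagonal propagators for all $N$, and for two and three colors they found all the screening masses and showed that screening is weakened. For $N>3$, their diagonal masses are defined implicitly through sums of determinants. Weaker screening was derived there only for a small background, with a straight line ansatz, and with the diagonal masses taken to be degenerate. Later work has treated the real time self-energy \cite{Wang}, the collisional energy loss \cite{Du} and the jet quenching parameter \cite{Ren}. To our knowledge, the problem for general $N$ has remained open.

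More is known about thermodynamics. Pisarski and Skokov \cite{PS} found the eigenvalue density at $N=\infty$ and showed that the transition is of Gross-Witten-Wadia type; see also Ref.~\cite{NPS}. The zero modes at $T_d$ were discussed in Ref.~\cite{LPS}. That masses vanish at such a transition had been observed earlier in a different matrix model \cite{DHLOP}. We are not aware of a calculation of the gluon screening spectrum in this background.

In this paper we use the fact that the second Bernoulli polynomial is a Green function on the circle. This turns both the color mixing and the equations of motion into relations between neighboring eigenvalues. Our main result is the bound in Eq.~(\ref{main}), which holds for every $N$ and every temperature in the deconfined phase. We also obtain the diagonal propagator, Eqs.~(\ref{res}) and (\ref{char}), the high temperature masses, Eqs.~(\ref{slope}) and (\ref{path}), and the large $N$ spectrum with its critical behavior, Eqs.~(\ref{band}), (\ref{tail}) and (\ref{crit}).

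Section \ref{review} collects the input from the effective theory, and the propagator is computed in Sec.~\ref{resum}. Screening is studied at finite $N$ in Sec.~\ref{finite} and at large $N$ in Sec.~\ref{large}. We summarize in Sec.~\ref{summary}. Three appendices contain the longer derivations.

\section{The effective potential and the gluon self-energy at non-zero holonomy}\label{review}

The background field is $(A_0^{\rm cl})_{ab}=2\pi Tq^a\delta_{ab}/g$. We regard the $q^a$ as points on a circle of unit length. Only the differences $q^{ab}=q^a-q^b$ enter, so tracelessness can always be restored by a common shift. We define
\be
m_D^2=\frac{Ng^2T^2}{3}\,,\qquad \beta=\frac{3C}{4\pi^2T^2}\,,
\ee
where $C>0$ is the cutoff on the squared transverse momentum of the ghosts. Let $u(x)$ be the periodic function that equals $x(1-x)$ on $[0,1]$. The periodic Bernoulli polynomials are then $B_2=1/6-u$ and $B_4=u^2-1/30$. Up to a constant, the effective potential of Ref.~\cite{HP20} is
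\be\label{pot}
{\cal V}=\frac{2\pi^2T^4}{3}\sum_{a\neq b}f(q^{ab})\,,\qquad f=u^2-\beta u\,.
\ee
Two further functions will be used throughout,
\be\label{wmu}
w(x)=1+\beta-6u(x)=\beta+\frac{6}{\pi^2}\sum_{n\ge1}\frac{\cos 2\pi nx}{n^2}\,,\qquad
\mu(x)=\frac1N\sum_{b=1}^N w(x-q^b)\,,
\ee
and we write $\mu_a=\mu(q^a)$. The Fourier series shows that $w$ is a positive definite kernel. With $\delta$ the periodic delta function, direct differentiation gives
\be\label{green}
f''=2w-2\beta\,\delta\,,\qquad w''=12-12\,\delta\,.
\ee

In the double line basis, the HTL self-energy on a solution of the equations of motion \cite{HP20,GK} can be written as
\begin{align}
\Pi^{ab,cd}_{\mu\nu}&=m_D^2\,K^{ab,cd}\left[\pi_TA^T_{\mu\nu}+\pi_LA^L_{\mu\nu}\right],\nonumber\\
K^{ab,cd}&=\delta^{ad}\delta^{bc}\,\frac{\mu_a+\mu_b}{2}-\delta^{ab}\delta^{cd}\,\frac{w(q^{ac})}{N}\,.\label{self}
\end{align}
The bracket is evaluated at $P^{ab}=(p_0+2\pi Tq^{ab},{\bf p})$. The tensors $A^T$ and $A^L$ are the usual transverse and longitudinal projectors, whose sum is $\delta_{\mu\nu}-P_\mu P_\nu/P^2$, and
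\be
\pi_L(P)=\frac{P^2}{p^2}\left[1-\frac{ip_0}{2p}\ln\frac{ip_0+p}{ip_0-p}\right],\qquad \pi_T=\frac{1-\pi_L}{2}\,.
\ee
Equations (\ref{pot}) and (\ref{self}) define the theory to which all our statements refer.

Near the origin $f=-\beta|x|+O(x^2)$. If two eigenvalues coincide, a small shift of one of them therefore lowers ${\cal V}$ in at least one of the two directions. Hence the eigenvalues are distinct at every local minimum. We order them as $q^1<\dots<q^N<q^{N+1}\equiv q^1+1$ and introduce the spacings
\be
h_a=q^{a+1}-q^a>0\,,\qquad \sum_ah_a=1\,,
\ee
with cyclic indices. The confining vacuum has $h_a=1/N$ for all $a$. In the deconfined phase the spacings are not all equal.

\section{The resummed gluon propagator for general $SU(N)$}\label{resum}

It is convenient to introduce the ordinary HTL propagator with squared Debye mass $zm_D^2$ and gauge parameter $\xi$,
\be
D_{\mu\nu}(P;z)=\frac{A^T_{\mu\nu}}{P^2+zm_D^2\pi_T}+\frac{A^L_{\mu\nu}}{P^2+zm_D^2\pi_L}+\xi\,\frac{P_\mu P_\nu}{P^4}\,.
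\ee
After the continuation $ip_0\to\omega$, its static limit is $D_{00}=1/(p^2+zm_D^2)$. Thus $z={\cal M}_D^2/m_D^2$, where ${\cal M}_D$ is the screening mass.

\subsection{Off-diagonal gluons}

For $a\neq b$ the self-energy does not mix colors. The Dyson-Schwinger equation gives the result of Ref.~\cite{GK},
\be\label{off}
\tilde D^{ab,cd}_{\mu\nu}=\delta^{ad}\delta^{bc}D_{\mu\nu}(P^{ab};z_{ab})\,,\qquad z_{ab}=\frac{\mu_a+\mu_b}{2}\,.
\ee

\subsection{Diagonal gluons}

The diagonal gluons are mixed by the real symmetric matrix $\K_{ab}=K^{aa,bb}$,
\be\label{K}
\K_{ab}=\mu_a\delta_{ab}-\frac{w(q^{ab})}{N}\,,\qquad
\phi\cdot\K\phi=\frac1N\sum_{a<b}w(q^{ab})(\phi_a-\phi_b)^2\,.
\ee
It annihilates the constant vector, which is the redundant generator of the double line basis. The physical vectors are traceless, $\sum_a\phi_a=0$. Let $z_1\le\dots\le z_{N-1}$ be the eigenvalues of $\K$ on traceless vectors, with orthonormal eigenvectors $\phi^{(i)}$. The variables $\lambda_i$ of Ref.~\cite{GK} are related to them by $z_i=1+\beta+6\lambda_i/N$. We fix the redundancy by $\sum_a\tilde D^{aa,bb}_{\mu\nu}=0$, as was done there for $SU(3)$. Then
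\be\label{diag}
\tilde D^{aa,bb}_{\mu\nu}(P)=\sum_{i=1}^{N-1}\phi^{(i)}_a\phi^{(i)}_b\,D_{\mu\nu}(P;z_i)\,.
\ee

This sum can be evaluated without diagonalizing $\K$. For traceless $\phi$, put $\psi(x)=N^{-1}\sum_bw(x-q^b)\phi_b$ and $\psi_a=\psi(q^a)$, so that $(\K\phi)_a=\mu_a\phi_a-\psi_a$. By Eq.~(\ref{green}), $\psi$ is linear between neighboring eigenvalues and its slope drops by $12\phi_a/N$ at $q^a$. This means that
\be\label{J}
(J\psi)_a\equiv\frac{\psi_a-\psi_{a+1}}{h_a}+\frac{\psi_a-\psi_{a-1}}{h_{a-1}}=\frac{12}{N}\,\phi_a\,.
\ee
The matrix $J$ is familiar from the theory of a string loaded with beads \cite{GaKr}. It annihilates constants and is invertible on traceless vectors. With $\hat\mu={\rm diag}(\mu_a)$, we have shown that on traceless vectors
\be\label{R}
J(\K-z)=R(z)\,,\qquad R(z)\equiv J(\hat\mu-z)-\frac{12}{N}\,.
\ee
Hence $(\K-z)^{-1}=R(z)^{-1}J$, and Eq.~(\ref{diag}) becomes
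\be\label{res}
\tilde D^{aa,bb}_{\mu\nu}=\sum_{X=T,L}A^X_{\mu\nu}\left\{\Big[J\big(P^2+m_D^2\pi_X\hat\mu\big)-\frac{12}{N}m_D^2\pi_X\Big]^{-1}J\right\}_{ab}
+\xi\Big(\delta_{ab}-\frac1N\Big)\frac{P_\mu P_\nu}{P^4}\,.
\ee
The matrix in square brackets couples only neighboring colors. As shown in Appendix \ref{appA}, its determinant gives the polynomial whose zeros are the diagonal masses,
\be\label{char}
\prod_{i=1}^{N-1}(z_i-z)=\frac1{12}\Big[2\prod_{a=1}^N(\mu_a-z)-{\rm tr}\,({\cal T}_N\cdots{\cal T}_1)\Big]\,,\qquad
{\cal T}_a=\begin{pmatrix}1&h_a\\0&1\end{pmatrix}\begin{pmatrix}\mu_a-z&0\\-12/N&\mu_a-z\end{pmatrix}.
\ee
A single product of $2\times2$ matrices thus replaces the sums of determinants in Ref.~\cite{GK}.

For $SU(2)$ with $h_1=s/2$, Eq.~(\ref{char}) gives $z_1=1+\beta-3s+3s^2/2$, in agreement with that reference. Another simple case is the confining vacuum. There $\mu_a=\beta+1/N^2$ and $J$ has the eigenvalues $4N\sin^2(\pi j/N)$. By Eq.~(\ref{R}), the diagonal values of $z$ are $\beta+1/N^2-3/[N\sin(\pi j/N)]^2$ with $j=1,\dots,N-1$.

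\section{The screening effect at finite $N$}\label{finite}

Following Ref.~\cite{GK}, we define the real part of the heavy-quark potential by the Fourier transform of the color summed static propagator. The static limit is taken after the continuation $ip_0^{ab}\to\omega$. Equations (\ref{off}) and (\ref{diag}) give
\be\label{VQQ}
V(r)=-\frac{\alpha_s}{2Nr}\Big[\sum_{i=1}^{N-1}e^{-m_Dr\sqrt{z_i}}+\sum_{a\neq b}e^{-m_Dr\sqrt{z_{ab}}}\Big]\,.
\ee
Two effects compete in these masses. The ghosts add $\beta$ to every $z$, while the holonomy lowers it. For an arbitrary background either effect can win, since $z\to1+\beta$ as $q\to0$. The equations of motion are therefore needed to decide whether screening is weakened.

\subsection{Screening masses and the equations of motion}

By Eqs.~(\ref{green}) and (\ref{K}), the Hessian of ${\cal V}$ is a positive multiple of $\K$. This is the usual relation between diagonal Debye masses and the curvature of the potential, and it gives $z_1\ge0$ at a local minimum. Inserting $\phi_c=\delta_{ca}-\delta_{cb}$ into $\phi\cdot\K\phi\ge z_1\,\phi\cdot\phi$, we find
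\be\label{lower}
z_{ab}\ge z_1+\frac6N\,u(q^{ab})>z_1\ge0\,.
\ee
All screening masses are therefore real, and the lightest gluon is always a diagonal one.

Next consider $F(x)=N^{-1}\sum_bf'(x-q^b)$. The equations of motion are $\sum_{b\ne a}f'(q^{ab})=0$. Since $f'(0^\pm)=\mp\beta$, they say that $F(q^a\pm0)=\mp\beta/N$. Between the eigenvalues $F'=2\mu$, so that
\be\label{area}
\int_{q^a}^{q^{a+1}}\mu(x)\,dx=\frac{\beta}{N}\,,\qquad a=1,\dots,N\,.
\ee
On each of these arcs $\mu$ is a parabola with $\mu''=12$, and the integral equals $h_a(\mu_a+\mu_{a+1})/2-h_a^3$. The mass of a gluon that connects neighboring eigenvalues is thus fixed by their distance alone,
\be\label{nn}
z_{a,a+1}=\frac{\beta}{Nh_a}+h_a^2\,.
\ee
As a check, $SU(3)$ at $T_d^+$ has $\beta=10/27$ and spacings $2/9$, $2/9$, $5/9$. Equation (\ref{nn}) gives $49/81$ and $43/81$, the values found in Ref.~\cite{GK}.

\subsection{A sharp bound on all the screening masses}

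We now show that for every $N\ge2$, every solution of the equations of motion with distinct eigenvalues, other than the confining one, has $\beta<1/2$, and that all its screening masses satisfy
\be\label{main}
\frac{{\cal M}_D^2}{m_D^2}\le1-\frac\beta2-\Big(\frac14-\frac1{N^2}\Big)\Big(1-\sqrt{1-2\beta}\Big)^2\le1-\frac\beta2\,.
\ee
The proof first bounds the masses in terms of the smallest spacing, and then bounds that spacing by means of Eq.~(\ref{nn}).

Let $s=N\min_ah_a$, so that $0<s<1$. The vector of spacings is a convex combination
\be
h=\sum_{j=1}^Nc_j\,h^{(j)}\,,\qquad h^{(j)}_a=\frac sN+(1-s)\delta_{aj}\,,\qquad c_j=\frac{h_j-s/N}{1-s}\,.
\ee
For $a<b$ the difference $q^{ba}=h_a+\dots+h_{b-1}$ lies in $(0,1)$ and is linear in $h$. Since $w$ is convex on $[0,1]$, each $w(q^{ab})$ is a convex function of $h$. Both $z_{ab}$ and $\phi\cdot\K\phi$ are combinations of these functions with non-negative coefficients. An upper bound that holds for all the $h^{(j)}$ therefore holds for $h$.

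After a cyclic relabeling, $h^{(j)}$ is the straight line configuration
\be\label{line}
q^a=\frac{s\,k_a}{N}\,,\qquad k_a=a-\frac{N+1}{2}\,.
\ee
It serves here only for comparison and need not solve the equations of motion. In this configuration
\be\label{wline}
w(q^{ab})=1+\beta-\frac{6s(1-s)}{N}\,|a-b|-6s^2\,u\Big(\frac{a-b}{N}\Big)\,,
\ee
and the row sums that we need are
\be\label{rows}
\sum_b|a-b|=\frac{N^2-1}{4}+k_a^2\,,\qquad \sum_bu\Big(\frac{a-b}N\Big)=\frac{N^2-1}{6N}\,.
\ee
For $a\ne b$ one has $(k_a^2+k_b^2)/2\ge(k_a-k_b)^2/4\ge1/4$. The off-diagonal masses then obey
\be\label{G}
z_{ab}\le G(s)\equiv1+\beta-\frac32s(1-s)-s^2\Big(1-\frac1{N^2}\Big)\,.
\ee

For the diagonal masses, take a traceless unit vector $\phi$ with partial sums $Y_a=\sum_{b\le a}\phi_b$, so that $Y_0=Y_N=0$. Summation by parts gives $\sum_{a,b}|a-b|\phi_a\phi_b=-2\sum_aY_a^2$. Moreover, $1=\sum_a(Y_a-Y_{a-1})^2\le4\sum_aY_a^2$. Together with Eq.~(\ref{rows}), this yields
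\be
\sum_{a<b}|a-b|(\phi_a-\phi_b)^2\ge\frac{N^2-1}{4}+\frac12>\frac{N^2}{4}\,.
\ee
All non-constant Fourier coefficients of $u$ are negative, so $\sum_{a,b}u((a-b)/N)\phi_a\phi_b\le0$. Consequently
\be
\sum_{a<b}u\Big(\frac{a-b}{N}\Big)(\phi_a-\phi_b)^2\ge\frac{N^2-1}{6N}\,.
\ee
We insert these two inequalities and $\sum_{a<b}(\phi_a-\phi_b)^2=N$ into Eqs.~(\ref{K}) and (\ref{wline}), and obtain $\phi\cdot\K\phi\le G(s)$. Thus $z\le G(s)$ for every gluon, in every background whose smallest spacing is $s/N$.

Now apply Eq.~(\ref{nn}) to the smallest spacing. It gives $\beta/s+s^2/N^2\le G(s)$. The terms in $1/N^2$ cancel and leave $\beta(1-s)/s\le(1-s)(1-s/2)$. Since $s<1$, this means $\beta\le s-s^2/2<1/2$, or
\be\label{spacing}
N\min_ah_a\ge s_2\equiv1-\sqrt{1-2\beta}\,.
\ee
Here $s_2$ is the deconfined solution for two colors. Finally, $G'(s)=-3/2+s(1+2/N^2)\le0$ on $[0,1]$, so that $z\le G(s_2)$. Using $s_2-s_2^2/2=\beta$, one finds that $G(s_2)$ is the middle expression in Eq.~(\ref{main}). This completes the proof.

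For $SU(2)$, the off-diagonal gluons saturate the bound at every $T>T_d$. We shall see below that the coefficient of $\beta$ is also optimal for each even $N$. Combining Eqs.~(\ref{VQQ}), (\ref{lower}) and (\ref{main}), with $C_F=(N^2-1)/(2N)$, we obtain
\be\label{deeper}
-\frac{\alpha_sC_F}{r}<V(r)\le-\frac{\alpha_sC_F}{r}\,e^{-m_Dr\sqrt{1-\beta/2}}<-\frac{\alpha_sC_F}{r}\,e^{-m_Dr}
\ee
for all $r>0$, in every stable or metastable deconfined state. Only the value of $\beta$ has entered, so these bounds also hold when $C$ depends on the temperature.

\subsection{Mass splitting at high temperature}

Let $\beta\to0$ at fixed $N$. Comparing the global minimum with $q=0$ gives $\sum u(q^{ab})^2\le\beta\sum u(q^{ab})$. All the eigenvalues therefore lie in one cluster of size $O(\beta)$, and we label them in increasing order inside it. In this range $f'(x)=2x-\beta\,{\rm sign}(x)+O(\beta^2)$. Up to a common shift, the equations of motion give $q^a=\beta k_a/N+O(\beta^2)$. On traceless vectors we then have
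\be
\K=1+\beta-\frac{6\beta}{N^2}L+O(\beta^2)\,,\qquad (L\phi)_a=\sum_b|a-b|(\phi_a-\phi_b)\,.
\ee
In graph theory, $L$ is called the distance Laplacian of a path \cite{AH}. We write its eigenvalues as $(N^2-1)/4+t$. All the masses then take the form
\be\label{slope}
\frac{{\cal M}_D^2}{m_D^2}=1-\sigma\beta+O(\beta^2)\,,\qquad \sigma=\frac12+\frac{6}{N^2}\Big(t-\frac14\Big)\,.
\ee
For off-diagonal gluons, Eq.~(\ref{rows}) gives $t=(k_a^2+k_b^2)/2$. When $N$ is even, the central pair has $\sigma=1/2$, which is the optimality stated above. For diagonal gluons, we show in Appendix \ref{appA} that the $N-1$ values of $t$ are the zeros of the polynomial
\be\label{path}
\frac{1}{t-1/4}\;\prod_{a=1}^N(t-k_a^2)\;\Big[1-\frac N4\sum_{a=1}^N\frac1{t-k_a^2}\Big]\,.
\ee
They consist of the values $t=k_a^2$ with $k_a\ge1$, and of the roots $t\ne1/4$ of $\sum_a(t-k_a^2)^{-1}=4/N$. The first cases are
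\be
\begin{array}{ll}
N=2:&\sigma=2\,,\\[2pt]
N=3:&\sigma=1,\quad 7/3\,,\\[2pt]
N=4:&\sigma=5/4,\quad (13\pm3\sqrt5)/8\,,\\[2pt]
N=5:&\sigma=17/25,\quad 7/5,\quad (44\pm3\sqrt{41})/25\,.
\end{array}
\ee
The first two lines agree with Ref.~\cite{GK}. Since ${\rm tr}\,L=N(N^2-1)/3$, the common value $\sigma=(N+2)/N$ adopted there for general $N$ is the mean of the exact diagonal values. The splitting around this mean is as large as the mass shift itself, and it survives at large $N$. In that limit all but one of the $\sigma$ fill the interval $[1/2,2]$. The remaining root is $t\simeq N^2\tau^2/4$, where replacing the sum by an integral gives $\tau\tanh\tau=1$. It corresponds to an isolated light gluon with $\sigma=(1+3\tau^2)/2\approx2.66$.

\section{The screening effect at large $N$}\label{large}

We now take $N\to\infty$ at fixed $g^2N$ and fixed $\beta<3/\pi^2$. For constant $C$ this is the range $T>T_d$, and
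\be
\nu\equiv\sqrt{12/\beta}=2\pi T/T_d\,.
\ee
The eigenvalue density found in Ref.~\cite{PS} is
\be\label{rho}
\rho(x)=1+\gamma\cos\nu x\quad{\rm for}\quad|x|\le x_0=\frac{1-H}{2}\,,
\ee
and $\rho=0$ on the remaining arc, a gap of length $H$. In terms of $\eta=\nu H/2$ and $\theta_0=\nu x_0\in(0,\pi)$, the conditions on $\gamma$ and $H$ given there can be written as
\be\label{match}
\gamma\sin\theta_0=\eta\,,\qquad\gamma\cos\theta_0=\frac{\eta^2}{3}-1\,,\qquad
\frac\nu2=\eta+\theta_0=\pi+\int_0^\eta\frac{v^4\,dv}{9+3v^2+v^4}\,.
\ee
The integral follows by differentiating $\theta_0={\rm arccot}(\eta/3-1/\eta)$. In particular $\gamma>1$, and near the transition
\be\label{H}
H\simeq\Big[\frac{45}{\pi^4}\,\frac{T-T_d}{T_d}\Big]^{1/5}\,.
\ee
Appendix \ref{appB} shows that the global minima at finite $N$ converge to this density and that their screening spectra converge as well.

\subsection{Screening from off-diagonal gluons}

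The limit of Eq.~(\ref{area}) is $\mu=\beta\rho$ on the support of $\rho$. This relation is equivalent to Eq.~(8) of Ref.~\cite{PS}, where it is a step in solving for the density. Together with Eq.~(\ref{off}), it shows that the gluon connecting the eigenvalues $x$ and $x'$ has
\be\label{band}
z(x,x')=\frac\beta2\big[\rho(x)+\rho(x')\big]\,,\qquad H^2\le z\le\beta(1+\gamma)\,.
\ee
The lower edge follows from $\beta\rho(x_0)=\beta\eta^2/3=H^2$. The lightest off-diagonal mass is therefore exactly $Hm_D$.

The diagonal gluons are suppressed by $1/N$ in Eq.~(\ref{VQQ}), and the potential becomes
\be\label{Vinf}
V(r)=-\frac{\alpha_sC_F}{r}\int dx\,dx'\,\rho(x)\rho(x')\,e^{-m_Dr\sqrt{z(x,x')}}\,.
\ee
As $T\to T_d^+$ we have $\beta\to3/\pi^2$ and $\rho\to2\sin^2\pi y$, where $y=1/2-x$, so the band reaches zero mass. At large $r$ the integral is then dominated by small $y$ and $y'$, where $z\simeq3(y^2+y'^2)$ and $\rho(x)\rho(x')\simeq4\pi^4y^2y'^2$. In polar coordinates, the angular integral gives $\pi/4$ and the radial one gives $5!/(\sqrt3\,m_Dr)^6$. We find
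\be\label{tail}
V(r)\simeq-\frac{40\pi^5}{9}\,\frac{\alpha_sC_F}{m_D^6\,r^7}\,.
\ee
Here the limits are taken in the order $N\to\infty$, $T\to T_d^+$, $r\to\infty$. Each gluon still contributes a Yukawa potential, but their sum no longer decays exponentially.

\subsection{Screening from diagonal gluons}

The matrix $\K$ tends to the operator
\be\label{Kinf}
(\K\phi)(x)=\mu(x)\phi(x)-\int dx'\,w(x-x')\rho(x')\phi(x')\,,
\ee
acting on square integrable functions with weight $\rho$. Tracelessness becomes $\int\rho\phi=0$. The integral operator is compact and positive. By Weyl's theorem the essential spectrum is therefore the same band $[H^2,\beta(1+\gamma)]$, and there is no spectrum above it.

Below the band, the argument leading to Eq.~(\ref{J}) gives an ordinary differential equation. A number $z<H^2$ is an eigenvalue if and only if
\be\label{hill}
\psi''+W_z\psi=0\,,\qquad
W_z=\begin{cases}\nu^2\mu/(\mu-z)&\text{on the support,}\\0&\text{in the gap,}\end{cases}
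\ee
has a non-zero solution of period one. The eigenfunction is $\phi=\psi/(\mu-z)$.

Charge conjugation acts as $\phi(x)\to-\phi(-x)$. In Appendix \ref{appC} we prove that at every $T>T_d$ there are exactly two eigenvalues below the band, and that both are positive. One mode is even under charge conjugation and has $z=z_+$. The other is odd and has $z=z_-$. As $T\to T_d^+$,
\be\label{zpm}
z_+\simeq H^3\,,\qquad z_-\simeq\kappa H^2\,,
\ee
where $\kappa\approx0.82$ is the unique solution in $(0,1)$ of
\be\label{kappa}
2\kappa\int_{1/2}^\infty\frac{dv}{6v^2-1/2-\kappa}=1\,.
\ee
With $\kappa=(3\zeta^2-1)/2$, this equation reads $(3\zeta^2-1)\,{\rm artanh}\,\zeta=3\zeta$. Using Eq.~(\ref{H}), the two screening masses are
\be\label{crit}
\frac{{\cal M}_D^{(+)}}{m_D}\simeq\Big[\frac{45}{\pi^4}\,\frac{T-T_d}{T_d}\Big]^{3/10},\qquad
\frac{{\cal M}_D^{(-)}}{m_D}\simeq\sqrt\kappa\,\Big[\frac{45}{\pi^4}\,\frac{T-T_d}{T_d}\Big]^{1/5}.
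\ee
The screening lengths in the two channels thus diverge with different exponents. The first result is consistent with the thermodynamics of Ref.~\cite{PS}, where the specific heat diverges as $(T-T_d)^{-3/5}$, the same power as $1/z_+$.

\section{Summary and Outlook}\label{summary}

We have reduced the mixing of diagonal gluons in a holonomous plasma to a nearest neighbor problem on the circle of eigenvalues. This gives the resummed propagator and its mass polynomial for every $N$. In the same variables, the equations of motion fix the mass of a gluon between neighboring eigenvalues. Combined with convexity, this relation bounds all the screening masses without a solution for the background. The weakening of screening found in Ref.~\cite{GK} for two and three colors is thereby proved for every $SU(N)$ in the whole deconfined phase, with a sharp constant.

The diagonal masses are already split at first order in the background field. At infinite $N$ the spectrum consists of a band and two isolated modes. The lower edge of the band and both isolated masses vanish at $T_d$, where the potential acquires a power law tail.

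These are leading order HTL results in the effective theory. The critical behavior relies on its Gross-Witten-Wadia transition, which additional couplings may turn into an ordinary first order transition \cite{PS}. It need not carry over to the full gauge theory. At finite $N\ge4$ we have shown that the lightest squared mass is non-negative, but we have not obtained a positive lower bound on it. Such a bound, the imaginary part of the potential, and the inclusion of dynamical quarks are left for future work.

\appendix

\section{The characteristic polynomials}\label{appA}

We first derive Eq.~(\ref{char}). A non-empty set $S$ of eigenvalues cuts the circle into $|S|$ arcs. Let $\Delta(S)$ be the product of their lengths, so that $\Delta=1$ when $S$ is a single point. Deleting the rows and columns in $S$ from $J$ leaves one tridiagonal block for each arc. By induction on its size, the determinant of a block is the sum of the spacings in the arc divided by their product. The corresponding principal minor of $J$ is therefore $\Delta(S)/\prod_ah_a$. In particular, the product of the non-zero eigenvalues of $J$ is $N/\prod_ah_a$.

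Expanding in principal minors and using $\det J=0$, we obtain
\be\label{detR}
\det R(z)=\frac{\Sigma(z)}{\prod_ah_a}\,,\qquad
\Sigma(z)=\sum_{S\neq\emptyset}\Big(-\frac{12}{N}\Big)^{|S|}\Delta(S)\prod_{a\notin S}(\mu_a-z)\,.
\ee
On the other hand, $\sum_a(R\phi)_a=-(12/N)\sum_a\phi_a$ for every $\phi$. Hence $\det R$ is $-12/N$ times the determinant of $R$ on traceless vectors. Equation (\ref{R}) then gives $\Sigma(z)=-12\prod_i(z_i-z)$.

It remains to express $\Sigma$ through the ${\cal T}_a$. Write ${\cal T}_a=U(h_a)[(\mu_a-z)-(12/N)E]$, where $U(h)$ is the upper triangular factor in Eq.~(\ref{char}) and $E$ has a single unit entry in its lower left corner. These matrices obey
\be
U(h)U(h')=U(h+h')\,,\qquad EU(h)E=hE\,,\qquad{\rm tr}\,[U(h)E]=h\,.
\ee
Expanding the product gives ${\rm tr}\,({\cal T}_N\cdots{\cal T}_1)=2\prod_a(\mu_a-z)+\Sigma(z)$, which proves Eq.~(\ref{char}).

We turn to Eq.~(\ref{path}). For traceless $\phi$, the eigenvalue equation of $L$ is
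\be
(k_a^2-t)\phi_a-\sum_b|a-b|\phi_b=0\,.
\ee
The left side is a traceless vector, so it vanishes if and only if its successive differences do. In terms of the partial sums $Y_a$, these differences are
\be\label{rec}
(k_{a+1}^2-t)(Y_{a+1}-Y_a)-(k_a^2-t)(Y_a-Y_{a-1})-2Y_a=0\,,\qquad a=1,\dots,N-1\,,
\ee
with $Y_0=Y_N=0$. Taking partial sums and differences are invertible operations that do not depend on $t$. The determinant of this tridiagonal system is thus a constant multiple of the characteristic polynomial. By the three-term recursion for tridiagonal determinants, it equals $\pm(Y_N/Y_1)\prod_{a=2}^N(k_a^2-t)$, where $Y$ is now a solution of Eq.~(\ref{rec}) subject only to $Y_0=0$.

Put $n_a=a-N/2$ and $Z_a=2/N+\sum_{b\le a}(k_b^2-t)^{-1}$. The required solution is $Y_a=1+n_aZ_a$. Indeed,
\be
(k_a^2-t)(Y_a-Y_{a-1})=(k_a^2-t)Z_a+n_{a-1}=(k_a^2-t)Z_{a-1}+n_a\,,
\ee
and Eq.~(\ref{rec}) follows from $k_{a+1}^2-k_a^2=2n_a$. This solution has $Y_0=0$ and
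\be
Y_1=\frac2N\,\frac{t-1/4}{t-k_1^2}\,,\qquad Y_N=2\Big[1-\frac N4\sum_a\frac1{t-k_a^2}\Big]\,.
\ee
We obtain Eq.~(\ref{path}) for generic $t$, and hence as an identity between polynomials.

\section{Convergence at large $N$}\label{appB}

The potential is proportional to ${\cal E}[\rho]=\int\!\!\int f(x-x')\rho(x)\rho(x')$, evaluated on $\rho_N=N^{-1}\sum_a\delta(x-q^a)$. This functional is weakly continuous, and every probability measure is a weak limit of such sums. Every limit point $\rho$ of the global minima therefore minimizes ${\cal E}$. Equation (\ref{spacing}), which also holds for equal spacings, gives $\rho\le1/s_2$.

Let $\Phi=f*\rho$ and $\mu=w*\rho$, where $*$ denotes convolution on the circle. The first variation of ${\cal E}$ shows that $\Phi\ge{\cal E}$ everywhere, with equality on the support. By Eq.~(\ref{green}),
\be
\Phi''=2\mu-2\beta\rho\,,\qquad\mu''=12-12\rho\,,
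\ee
so $\Phi'$ and $\mu'$ are Lipschitz continuous. Since $\Phi'=0$ on the support, $\mu=\beta\rho$ almost everywhere on it.

In a gap of length $H$, the function $\Phi-{\cal E}$ has fourth derivative $24$ and a double zero at each end. Measuring $y$ from the center of the gap, we find
\be\label{gap}
\Phi-{\cal E}=\Big(y^2-\frac{H^2}4\Big)^2,\qquad\mu=6y^2-\frac{H^2}2\,.
\ee
Thus $\mu=H^2$ and $\mu'=\mp6H$ at the two ends. Now consider $I=\mu'^2/2-12\mu+6\mu^2/\beta$. Its derivative $12\mu'(\mu/\beta-\rho)$ vanishes almost everywhere on the support, and it takes the value $6H^2+6H^4/\beta$ at both ends of a gap. Hence $I$ is constant on the support. All gaps then have the same length, and their number $n$ is finite. Integrating $\Phi$ over the circle gives
\be\label{energy}
{\cal E}=\int_0^1f\,dx-\frac{nH^5}{30}\,.
\ee

For $n\ge1$, the equation between two gaps is $\mu''=12-\nu^2\mu$. So $\rho=1+\gamma\cos\theta$, where $\theta$ equals $\nu x$ up to a shift. The end values of $\mu$ and $\mu'$ give the first two conditions in Eq.~(\ref{match}). Since $\gamma>1$ and $\rho\ge0$, the phase $\theta$ runs only from $-\theta_0$ to $\theta_0$. The total length of the circle then requires $\eta+\theta_0(\eta)=\nu/(2n)$.

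The left side of this condition increases with $\eta$, so $\eta$ is unique and decreases with $n$. Since $\theta_0$ decreases with $\eta$, the product $nH=\eta/(\eta+\theta_0)$ also decreases with $n$. Therefore $nH^5$ is largest for $n=1$. The solution with one gap exists for $\nu>2\pi$ and has the energy (\ref{energy}); see Eq.~(22) of Ref.~\cite{PS}. Up to a rotation, Eq.~(\ref{rho}) is thus the unique limit. Solutions with several gaps were excluded numerically in that reference.

After suitable rotations, $f*\rho_N$ and $w*\rho_N$ converge uniformly. At a global minimum, each $q^a$ minimizes the potential due to the other eigenvalues, which is proportional to $\Phi+o(1)$. By Eq.~(\ref{gap}), the largest distance of an eigenvalue from the support then tends to zero. Label the eigenvalues starting from the gap, and let $q_N(v)=q^a$ for $(a-1)/N<v\le a/N$. As $\rho$ is positive on its support, $q_N$ converges uniformly to the inverse of the cumulative distribution of $\rho$.

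It follows that the operators on $L^2(0,1)$
\be
\phi(v)\longmapsto\int_0^1dv'\,w\big(q_N(v)-q_N(v')\big)\big[\phi(v)-\phi(v')\big]
\ee
converge in norm to the operator (\ref{Kinf}). They act as the matrix $\K$ on step functions. On the orthogonal complement they act by multiplication with the $\mu_a$, which are at least $H^2-o(1)$. The eigenvalues of $\K$ below the band therefore converge, with their multiplicities, to those of Eq.~(\ref{Kinf}). All the other eigenvalues lie within $o(1)$ of the band.

\section{The two isolated modes}\label{appC}

\subsection{Reduction to a differential equation}

The operator (\ref{Kinf}) is non-negative, being a norm limit of non-negative operators. We may thus take $0\le z<H^2$. If $\phi$ is a traceless eigenfunction, then $\psi=w*(\rho\phi)$ obeys $\psi''=-12\rho\phi$ and equals $(\mu-z)\phi$ on the support. Since $12\rho=\nu^2\mu$ there, this is Eq.~(\ref{hill}).

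Conversely, let $\psi$ be a periodic solution of Eq.~(\ref{hill}), and put $\phi=\psi/(\mu-z)$ on the support. Integrating the equation gives $\int\rho\phi=0$. Multiplying the identity $(\mu-z)''+W_z(\mu-z)=12$ by $\psi$ and integrating gives $\int\psi=0$. The periodic function $\psi-w*(\rho\phi)$ then has zero mean and zero second derivative. It vanishes, so $\phi$ is an eigenfunction.

By reflection symmetry we can work on $[0,1/2]$. Odd functions, which are even under charge conjugation, obey $\psi(0)=\psi(1/2)=0$. Even functions obey $\psi'(0)=\psi'(1/2)=0$.

\subsection{Number of modes}

We first show that each sector has at most one eigenvalue below the band. Put $\theta=\nu x$ and $c=(z/\beta-1)/\gamma>-1$, so that $\mu-z=\beta\gamma(\cos\theta-c)$. The function
\be
\Psi=(\cos\theta-c)\tan\frac\theta2=\sin\theta-(1+c)\tan\frac\theta2
\ee
is positive on $(0,x_0]$, and there it satisfies
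\be
\Psi''+W_z\Psi=-\nu^2\tan\frac\theta2\,\Big[1-\frac1\gamma+\frac{1+c}{1+\cos\theta}\Big]<0\,.
\ee
Suppose a solution $\psi$ were positive between two zeros in $[0,x_0]$. The change of $\psi\Psi'-\psi'\Psi$ between them is non-negative by the end values. It also equals $\int\psi(\Psi''+W_z\Psi)<0$, a contradiction. Hence a non-zero solution has at most one zero in $[0,x_0]$.

In the gap $\psi$ is linear. An odd eigenfunction therefore has no zero in $(0,1/2)$. An even one is constant in the gap and must change sign, because $\int\rho\phi=0$, so it has exactly one zero. On the support, $W_z$ increases strictly with $z$. By Sturm's comparison theorem, eigenfunctions with the same boundary conditions and different $z$ have different numbers of zeros. Each sector thus has at most one eigenvalue, and it is simple.

Existence follows from the variational principle. Let $\phi_\epsilon$ be proportional to $1/(x_0-x)$ for $\epsilon^2<x_0-x<\epsilon$ and zero elsewhere, with $\int\rho\phi_\epsilon=1$. Let $\bar\phi_\epsilon$ be its mirror image. Since $\mu-H^2$ vanishes linearly at $x_0$, we have $\int\rho(\mu-H^2)\phi_\epsilon^2=O(1/|\ln\epsilon|)$. As $\epsilon\to0$, the quadratic form of $\K-H^2$ therefore has the following limits on two traceless trial functions:
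\begin{align}
\phi_\epsilon-\bar\phi_\epsilon:&\qquad-2[w(0)-w(H)]=-12H(1-H)\,,\\
1-\tfrac12(\phi_\epsilon+\bar\phi_\epsilon):&\qquad H^2-\tfrac12[w(0)+w(H)]=(1-H)(2H-1)-\beta\,.
\end{align}
In the second line we used that $\K$ annihilates constants. The first limit is negative. So is the second, because
\be
\beta=\int_{-x_0}^{x_0}\mu\,dx\ge H^2(1-H)>(2H-1)(1-H)\,.
\ee
Each sector thus has exactly one eigenvalue below the band.

Neither eigenvalue is zero. At $z=0$ the odd solution is $\sin\nu x$ on the support, and it reaches $\psi(1/2)=\sin\theta_0+\eta\cos\theta_0=\eta^3/(3\gamma)\ne0$. The even solution is $\cos\nu x$, and it has $\psi'(1/2)=-\nu\sin\theta_0\neq0$.

\subsection{Behavior near $T_d$}

We now use $y=1/2-x\in[0,1/2]$ as the variable, so that the gap is $y<H/2$. By Eq.~(\ref{match}), $\nu=2\pi+O(H^5)$. Writing $\mu-H^2=\beta\gamma(\cos\nu x-\cos\nu x_0)$ as a product of sines, we find
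\be\label{munear}
\mu=H^2+\frac{6}{\pi^2}\Big(\sin^2\pi y-\sin^2\frac{\pi H}{2}\Big)\big[1+o(1)\big]\,,
\ee
uniformly on the support. Let $0\le z\le\kappa_0H^2$ with a fixed $\kappa_0<1$. Then $\mu-z$ is bounded below on the support by a positive constant times $y^2$.

The perturbation $\delta W=W_z-4\pi^2$ equals $-4\pi^2$ in the gap and $\nu^2z/(\mu-z)+O(H^5)$ on the support, so $\int|\delta W|\,dy=O(H)$. Let $\psi_s$ and $\psi_c$ be the solutions with the same initial data at $y=0$ as $\sin2\pi y$ and $\cos2\pi y$. By Gronwall's inequality they converge uniformly to these functions, together with their first derivatives. The Wronskian identities
\be\label{wr}
-2\pi\psi_s(1/2)=\int_0^{1/2}\delta W\,\psi_s\sin2\pi y\,dy\,,\qquad
\psi_c'(1/2)=\int_0^{1/2}\delta W\,\psi_c\cos2\pi y\,dy
\ee
are exact. The eigenvalues $z_+$ and $z_-$ are the zeros of the first and second integral, respectively.

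In the first integral, the gap contributes $-4\pi^2(\pi^2H^3/6)[1+o(1)]$. By Eq.~(\ref{munear}) and dominated convergence, the support contributes
\be
4\pi^2z\,[1+o(1)]\int_0^{1/2}\frac{\pi^2\sin^22\pi y}{6\sin^2\pi y}\,dy+O(H^5)=4\pi^2\,\frac{\pi^2z}{6}\,[1+o(1)]+O(H^5)\,.
\ee
The sum changes sign at $z=H^3[1+o(1)]$.

In the second integral we set $z=\kappa H^2$ and $y=Hv$. Dominated convergence gives
\be
\psi_c'(1/2)=4\pi^2H\Big[\kappa\int_{1/2}^\infty\frac{dv}{6v^2-1/2-\kappa}-\frac12+o(1)\Big]\,.
\ee
The first term in the bracket increases from $0$ to $\infty$ as $\kappa$ runs from $0$ to $1$. The sign therefore changes at the solution of Eq.~(\ref{kappa}). Since each sector has only one eigenvalue below the band, these zeros are $z_+$ and $z_-$. This proves Eq.~(\ref{zpm}).

\begin{thebibliography}{99}
\bibitem{MMO} P.~N.~Meisinger, T.~R.~Miller and M.~C.~Ogilvie, Phys.\ Rev.\ D {\bf 65}, 034009 (2002).
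\bibitem{Dumitru} A.~Dumitru, Y.~Guo, Y.~Hidaka, C.~P.~Korthals Altes and R.~D.~Pisarski, {\em Effective matrix model for deconfinement in pure gauge theories}, arXiv:1205.0137.
\bibitem{HP09} Y.~Hidaka and R.~D.~Pisarski, Phys.\ Rev.\ D {\bf 80}, 036004 (2009).
\bibitem{KNPS} C.~P.~Korthals Altes, H.~Nishimura, R.~D.~Pisarski and V.~V.~Skokov, {\em Free energy of a holonomous plasma}, arXiv:2002.00968.
\bibitem{HP20} Y.~Hidaka and R.~D.~Pisarski, {\em Effective models of a semi-quark gluon plasma}, arXiv:2009.03903.
\bibitem{GK} Y.~Guo and Z.~Kuang, {\em Resummed gluon propagator and Debye screening effect in a holonomous plasma}, arXiv:2009.01516.
\bibitem{Wang} Y.~Wang, Q.~Du and Y.~Guo, {\em Real-time hard-thermal-loop gluon self-energy in a semiquark-gluon plasma}, arXiv:2207.06039.
\bibitem{Du} Q.~Du, M.~Du and Y.~Guo, {\em Collisional energy loss of a heavy quark in a semiquark-gluon plasma}, arXiv:2402.18004.
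\bibitem{Ren} H.~Ren, Q.~Du and Y.~Guo, {\em Suppression of the jet quenching parameter near the critical temperature}, arXiv:2601.11230.
\bibitem{PS} R.~D.~Pisarski and V.~V.~Skokov, Phys.\ Rev.\ D {\bf 86}, 081701 (2012), arXiv:1206.1329.
\bibitem{NPS} H.~Nishimura, R.~D.~Pisarski and V.~V.~Skokov, {\em Finite-temperature phase transitions of third and higher order in gauge theories at large $N$}, arXiv:1712.04465.
\bibitem{LPS} S.~Lin, R.~D.~Pisarski and V.~V.~Skokov, {\em Zero interface tension at the deconfining phase transition for a matrix model of a $SU(\infty)$ gauge theory}, arXiv:1301.7432.
\bibitem{DHLOP} A.~Dumitru, Y.~Hatta, J.~Lenaghan, K.~Orginos and R.~D.~Pisarski, Phys.\ Rev.\ D {\bf 70}, 034511 (2004).
\bibitem{GaKr} F.~R.~Gantmacher and M.~G.~Krein, {\em Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems} (AMS Chelsea, Providence, 2002).
\bibitem{AH} M.~Aouchiche and P.~Hansen, Linear Algebra Appl.\ {\bf 439}, 21 (2013).
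\end{thebibliography}

\end{document}
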